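\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage[width=17cm]{geometry}

\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Power-law growth from bounded data in one-dimensional\\ discrete Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one space dimension, solutions of the discrete Boltzmann equation with bounded data of finite mass stay bounded for all time. We show that the assumption of finite mass cannot be dropped. Every model with at least one collision has, in almost every direction, a plane solution with smooth bounded data that grows at least like $t^{1/41}$. The growth persists after averaging over intervals whose length tends to infinity. For Broadwell's four- and six-velocity models we decide every direction, including the coordinate axes: a time-independent bound holds exactly along the diagonals. The three-equation reduction of these models is not covered.
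\end{abstract}

\section{Introduction}

Discrete velocity models replace the Boltzmann equation by finitely many transport equations with quadratic collision terms. They keep the conservation laws and the $H$-theorem, and have long served as a test case for the large-data theory of rarefied gases \cite{Broadwell,Gatignol}; a survey is given in \cite{PI}. The best known example is Broadwell's gas with the four velocities $(\pm1,0)$, $(0,\pm1)$. If the corresponding densities $u,v,p,q$ depend only on the first coordinate, they satisfy
\begin{align}
\label{eqn:broadwell}
&\pd_t u+\pd_x u=pq-uv,\qquad \pd_t v-\pd_x v=pq-uv,\\
&\pd_t p=\pd_t q=uv-pq.\nonumber
\end{align}

For $p=q$, Nishida and Mimura \cite{NM} proved global existence when the mass is small. Crandall and Tartar \cite{Tartar76} used the entropy to treat all nonnegative bounded data. Their argument bounds the solution at time $t$ by a quantity $F(M,t)$, where $M$ is the supremum of the data. Beale \cite{Beale85,Beale86} and Bony \cite{Bony} obtained bounds independent of $t$, for general classes of one-dimensional models, but only for finite mass and with constants that depend on the mass. This leaves a basic question about the Crandall--Tartar solutions (see also \cite{Tartar08}): \textit{can $F(M,t)$ be chosen independent of $t$?} By scaling, this is the question of whether there is an $L^\infty$ estimate uniform in the Knudsen number.

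The closest earlier work is Illner's examples of non-bounded solutions \cite{Illner}. We have not been able to consult that paper, and do not claim that mere unboundedness is new in each of the cases treated below. In particular we regard as known the device of aiming thin pairs of packets so that they collide on one fixed characteristic. It raises the density only on a thin set, and it is not available in \eqref{eqn:broadwell}, where $p$ and $q$ do not move. In two space dimensions, growth for a difference scheme was found in \cite{Peszek} and blow-up was studied in \cite{BF}. In one dimension we know of no earlier example with power-law growth, none in which the mass per unit length is unbounded, and none for \eqref{eqn:broadwell}.

Here we answer the question negatively for every discrete Boltzmann equation with at least one collision, in every direction outside finitely many hyperplanes. The answer is also negative for \eqref{eqn:broadwell}. In each case we construct smooth data with values in $[0,1]$ such that one density $f$ satisfies
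\begin{equation}
\label{eqn:growth}
\frac1{|I_t|}\int_{I_t}f(t,x)\dd x\geq c\,t^{1/41},\qquad |I_t|\geq c\,t^{8/41},
\end{equation}
for suitable intervals $I_t$ and all large $t$. Our solutions of \eqref{eqn:broadwell} have $p\neq q$. We do not settle the case $p=q$.

The solutions consist of a long right-moving beam and many weak packets that cross it. Particles of a packet are captured at the head of the beam and released further back, and each capture and release removes or adds one beam particle. We time the release so that mass piles up in a fixed part of the beam.

In Sec.~\ref{sec:model} we introduce a class of systems that contains \eqref{eqn:broadwell}. Sec.~\ref{sec:frame} describes the left-moving particles by a Markov process in the frame of the beam. Sec.~\ref{sec:packet} computes the effect of one packet, and Sec.~\ref{sec:growth} adds up these effects and proves \eqref{eqn:growth}. In Sec.~\ref{sec:general} we pass to general models.

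\section{The Model and Its Scaling}
\label{sec:model}

We consider $J\geq2$ pairs of densities $f_j^\pm(t,x)\geq0$, $x\in\R$, which move with speeds $\pm s_j$, $s_j\geq 0$. A collision turns one pair into another:
\begin{equation}
\label{eqn:main}
\kappa_j(\pd_t\pm s_j\pd_x)f_j^\pm=Q_j,\qquad Q_j=\sum_{l=1}^J B_{jl}(P_l-P_j),\qquad P_j=f_j^+f_j^-.
\end{equation}
The weights $\kappa_j$ are positive. The matrix $B$ is symmetric and nonnegative with zero diagonal, and the graph with edges $\{B_{jl}>0\}$ is connected. We call \eqref{eqn:main} a \textit{pair system}. Solutions are understood in the mild sense, i.e.\ integrated along characteristics. Since $\sum_jQ_j=0$, the plus and the minus particles are conserved separately:
\begin{equation}
\label{eqn:cons}
\pd_t\sum_j\kappa_jf_j^\pm\pm\pd_x\sum_j\kappa_js_jf_j^\pm=0.
\end{equation}

\paragraph{Scaling.} Until the end of Sec.~\ref{sec:growth} we assume that one pair is strictly faster than all others. After rescaling $x$ and dividing $\kappa$ and $B$ by a common factor, this means
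\begin{equation}
\label{eqn:fastest}
\kappa_1=s_1=1,\qquad 0\leq s_j<1\quad\text{for } j\geq2.
\end{equation}
System \eqref{eqn:broadwell} is the case $J=2$, $s_2=0$, $\kappa_2=B_{12}=1$. We write $Z=\{j: s_j=0\}$ and $b=\sum_lB_{1l}>0$. The letters $c$ and $C$ denote positive constants that depend only on $\kappa$, $s$ and $B$.

\paragraph{Global existence.} The following lemma is classical. We recall the argument of \cite{NM,Tartar76} in our notation.

\begin{lemma}
\label{lem:exist}
For data with values in $[0,M]$, system \eqref{eqn:main} has a unique global nonnegative solution that is bounded on each strip $[0,T]\times\R$. The bound depends only on $M$, $T$ and the model. Among such data the solution depends continuously on the data in $L^1_{\rm loc}$, uniformly for $t\leq T$.
\end{lemma}
\noindent\textbf{Proof.}
Local existence, uniqueness, positivity and propagation with speed at most one are standard. Suppose first that the total mass is at most $\e$. Let $K_0$ be the supremum of the data and $K$ that of the solution on a compact interval of existence. By \eqref{eqn:cons}, along any characteristic of $f_j^+$,
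$$\int\sum_l\kappa_l(s_j+s_l)f_l^-\dd t\leq\e .$$
For $j\notin Z$ this gives $f_j^+\leq K_0+CK\e$, and $f_j^-$ is treated symmetrically. For the resting pairs we use
$$\pd_t\sum_{j\in Z}\kappa_jf_j^\pm\leq CK\sum_{l\notin Z}f_l^-$$
and the same flux bound with $s_j=0$. Hence $K\leq CK_0+CK\e$, so that $K\leq 2CK_0$ for a fixed small $\e$.

In general we may cut off the data outside an interval of length $2T$. The entropy $\sum_{j,\pm}\kappa_j\int f_j^\pm\log f_j^\pm\dd x$ does not increase. Therefore there is $\ell=\ell(M,T)>0$ such that, up to time $T$, every interval of length $2\ell$ carries mass at most $\e$. By finite speed of propagation the supremum grows at most by a fixed factor in each time step $\ell$. Continuous dependence now follows from Gronwall's inequality. \qed

\section{The Dynamics in the Frame of the Beam}
\label{sec:frame}

The beam will consist of particles $f_1^+$ and will have its head on the line $x=t$. We take the \textit{depth} $a=t-x$ and the position $x$ as independent variables, and set
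$$
\rho_j=f_j^+,\qquad y_j=k_jf_j^-,\qquad k_j=\kappa_j(1+s_j),\qquad \sigma_j=\frac{s_j}{1+s_j},\qquad \gamma_j=\frac{s_j}{1-s_j}\quad(j\geq2).
$$
Note that $k_1=2$ and $0\leq\sigma_j\leq\sigma_1=\frac12$. System \eqref{eqn:main} becomes
\begin{align}
&\pd_ay_j-\sigma_j\pd_xy_j=Q_j=\sum_lB_{jl}\Big(\frac{\rho_ly_l}{k_l}-\frac{\rho_jy_j}{k_j}\Big),\label{eqn:y}\\
&\pd_x\rho_1=Q_1,\qquad \kappa_j(1-s_j)(\pd_a+\gamma_j\pd_x)\rho_j=Q_j\quad (j\geq2).\label{eqn:rho}
\end{align}
For given bounded $\rho\geq0$, equation \eqref{eqn:y} is the forward equation of a Markov process $(S(a),X(a))$ in which $a$ plays the role of time. The position obeys $X'=-\sigma_S$, so it never increases. The state $S$ jumps from $j$ to $l$ at rate $B_{jl}\rho_j(a,X)/k_j$.

\paragraph{Space-independent rates.} In the rest of this section we take
\begin{equation}
\label{eqn:homog}
\rho_1=u(a),\qquad \rho_j\equiv r\quad(j\geq2),
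\end{equation}
where $u\geq0$ is bounded and measurable and $0<r\leq1$. Then $S$ is a Markov chain by itself. The rates out of the states $j\geq2$ are fixed multiples of $r$, which gives two facts:
\begin{enumerate}[(i)]
\item From a state $j\geq2$, the chain makes no jump during a time $2/r$ with probability at least $c$.
\item From a state $j\geq2$, it traverses any given initial part of a shortest path to $1$ within a time $1/r$ with probability at least $c$.
\end{enumerate}
In the next two lemmata it is essential that the constants depend neither on $r$ nor on $u$.

\begin{lemma}
\label{lem:var}
For any initial law and all $a\geq0$ we have $\mathrm{Var}\big(X(a)-X(0)\big)\leq Ca/r$.
\end{lemma}
\noindent\textbf{Proof.}
We claim that for each $a$ there is a state $i$ such that
\begin{equation}
\label{eqn:doeblin}
\Pb\big(S(a+2/r)=i\,\big|\,S(a)=j\big)\geq c\qquad\text{for all } j.
\end{equation}
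Let $W=[a+1/r,a+2/r]$. The rate of leaving state $1$ is $bu/2$.

\textit{Case 1: $\int_Wu\leq1$.} Take $i=1$. Whatever its state at the beginning of $W$, by (ii) the chain is in state $1$ at some time in $W$ with probability at least $c$. It then stays there until the end of $W$ with probability at least $e^{-b/2}$.

\textit{Case 2: $\int_Wu>1$.} Take for $i$ a neighbor of $1$. With probability at least $c$ the chain is in state $1$ at some time in $[a,a+1/r]$. It then jumps before the end of $W$ with probability at least $1-e^{-b/2}$. The jump leads to $i$ with probability $B_{1i}/b$, and by (i) the chain stays there with probability at least $c$.

This proves \eqref{eqn:doeblin}. By Doeblin's coupling, the total variation distance between two laws of the chain contracts by the factor $1-c$ over each period $2/r$. Hence
$$\big|\mathrm{Cov}(\sigma_{S(a')},\sigma_{S(a'')})\big|\leq Ce^{-cr|a'-a''|},$$
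and we integrate over $[0,a]^2$. \qed

\begin{lemma}
\label{lem:occ}
There is $\theta>0$, depending only on the model, with the following property. Let $A\geq1$ and let $I$ be an interval with $|I|\geq4/r$ and $\int_Iu\leq2A|I|$. Then, for any law of $S$ at the left end of $I$,
$$\frac1{|I|}\int_I\Pb(S(a)=1)\dd a\geq\frac{\theta r}{A}.$$
\end{lemma}
\noindent\textbf{Proof.}
Let $I=[0,\ell]$, let $\mathcal N$ be the set of neighbors of $1$, and put $\varphi(a)=\Pb(S(a)=1)$. For $a\geq1/r$ we have $\Pb(S(a)\in\mathcal N\cup\{1\})\geq c$. Indeed, if $S(a-1/r)\neq1$, then by (ii) and (i) the chain reaches $\mathcal N$ and stays there with probability at least $c$. If $S(a-1/r)=1$, then either it does not jump, or its first jump leads to $\mathcal N$ and (i) applies. Consequently
$$
\varphi'=r\sum_{l\in\mathcal N}\frac{B_{1l}}{k_l}\Pb(S=l)-\frac b2u\varphi\geq cr-C(1+u)\varphi\qquad\text{for } a\geq1/r .
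$$
Since $\ell/2\geq1/r+1/A$, it follows that
$$
\varphi(a)\geq\frac{cr}{A}\exp\Big(-C\int_{a-1/A}^a(1+u)\Big)\qquad\text{for } a\in[\ell/2,\ell].
$$
The mean of the inner integral over $a\in[\ell/2,\ell]$ is at most $2(1+2A)/A\leq6$. Jensen's inequality gives the claim. \qed

\begin{example}{\em The Broadwell model.}
For \eqref{eqn:broadwell} the fraction $\varphi$ of moving particles solves $\varphi'=r(1-\varphi)-u\varphi/2$. It relaxes to about $2r/u$ when $r\ll u$, so raising $r$ sets the packet in motion. The technique of describing the composition of one wave by an ordinary differential equation in the frame of the opposing wave appears in \cite{Manhart}, for a model of bacterial motion.
\end{example}

\section{The Passage of One Packet}
\label{sec:packet}

\paragraph{Parameters.} Let $A\geq1$ be the height that we want to reach. Define
$$
\beta=\frac b4,\qquad C_1=1+2\max_l\frac{B_{1l}}{k_l},\qquad C_2=4\sum_l\frac{B_{1l}}{k_l},\qquad
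\eta=\min\Big\{\frac12,\frac\theta4,\frac{\beta}{C_2},\frac{\beta\theta}{16C_2}\Big\}.
$$
With a large constant $\omega$, which will depend only on the model, we set
\begin{align}
\label{eqn:param}
&\delta=\frac\eta A,\qquad \mu=\omega^4A^{10},\qquad D=\omega^3A^8,\qquad N=\lceil\omega^{13}A^{31}\rceil,\qquad m=\frac\mu N,\\
&a_0=2\mu,\qquad a_*=a_0+\frac D2,\qquad a_1=a_0+D\leq3\mu.\nonumber
\end{align}
There will be at most $N$ packets, each of mass $m$. The beam occupies the depths $[0,a_1]$, and mass will collect in $[a_0,a_1]$. Note that
\begin{equation}
\label{eqn:small}
\mu^2m\leq\frac1{\omega A}=\frac{\delta}{\eta\omega}.
\end{equation}
In this section the constants $c,C$ are independent of $\omega$ and $A$.

\begin{definition}
A piecewise continuous function $u$ on $[0,a_1]$ is an \textbf{admissible profile} if
$$0\leq u\leq C_1\mu\qquad\text{and}\qquad\int_{a_0}^{a_1}u\dd a\leq AD.$$
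\end{definition}

\paragraph{Construction.} Let $u$ be admissible. Let $(S^\circ,X^\circ)$ be the process with rates \eqref{eqn:homog} and $r=\delta$, started in state $1$ with $X^\circ(0)$ uniform on $[0,1]$. We define the release point by
$$X_*=\tfrac12\big(\E X^\circ(a_0)+\E X^\circ(a_*)\big).$$
For large $\omega$, Lem.~\ref{lem:occ} applies to $[a_0,a_*]$ and shows that the two expectations differ by at least $\theta\delta D/(4A)$. By Lem.~\ref{lem:var} both variances are at most $C\mu/\delta$. Chebyshev's inequality gives, for large $\omega$,
\begin{equation}
\label{eqn:timing}
\Pb\big(X^\circ(a_0)\leq X_*\big)+\Pb\big(X^\circ(a_*)>X_*\big)\leq\frac{C\mu A^2}{\delta^3D^2}=\frac{C\delta}{\eta^4\omega^2}\leq\delta .
\end{equation}

Let $\gamma=\max_{j\geq2}\gamma_j$ and $L=(\gamma+2)a_1$. We define a background $\bar\rho$ by $\bar\rho_1=u(a)$ and, for $j\geq2$,
\begin{equation}
\label{eqn:medium}
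\bar\rho_j(a,x)=\mathbf 1_{[-(\gamma+1)a_1,\,1]}(x-\gamma_ja)\cdot
\begin{cases}1&\text{if } x\leq X_*+\gamma_j(a-a_*),\\ \delta&\text{otherwise.}\end{cases}
\end{equation}
These functions solve \eqref{eqn:rho} with $Q=0$. The \textit{cell} belonging to $u$ is the problem \eqref{eqn:y}, \eqref{eqn:rho} on $[0,a_1]\times[-L,L]$ with the inflow data
\begin{align}
\label{eqn:cell}
a=0:&\qquad y_1=m\mathbf 1_{[0,1]},\qquad y_j=0\ \text{ and }\ \rho_j=\bar\rho_j\quad(j\geq2),\\
x=-L:&\qquad \rho_1=u,\qquad\rho_j=0\quad(j\geq2),\nonumber\\
x=L:&\qquad y=0.\nonumber
\end{align}
It has at most one bounded solution, by Gronwall's inequality along characteristics. Since \eqref{eqn:y} is linear in $y$, both $y$ and $Q$ vanish outside
$$\Sigma=[0,a_1]\times[-a_1/2,1],$$
and $\sum_j\int y_j\dd x=m$ at every depth. On $\Sigma$ the indicator function in \eqref{eqn:medium} equals one.

\begin{proposition}
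\label{prop:cell}
Let $\omega$ be large and let $u$ be admissible. For a bounded nonnegative solution of the cell, put
$$\varphi(a)=\frac1m\int y_1(a,x)\dd x,\qquad u^{\rm out}(a)=\rho_1(a,L).$$
Then $\varphi$ is Lipschitz, $0\leq\varphi\leq1$, $\varphi(0)=1$, and
\begin{enumerate}
\item[a.] $u^{\rm out}=u+m\varphi'\leq u+(C_1-1)m$ on $[0,a_1]$;
\item[b.] $\varphi'\leq C_2\delta-\beta u\varphi$ on $[0,a_0]$;
\item[c.] the mean of $\varphi$ over $[a_*,a_1]$ is at least $\theta/(4A)$.
\end{enumerate}
\end{proposition}
\noindent\textbf{Proof.}
Integration of \eqref{eqn:y} and \eqref{eqn:rho} in $x$ gives
\begin{equation}
\label{eqn:exchange}
u^{\rm out}-u=\int Q_1\dd x=m\varphi'=\sum_{l\geq2}\frac{B_{1l}}{k_l}\int\rho_ly_l\dd x-\frac b2\int\rho_1y_1\dd x .
\end{equation}
The first assertions about $\varphi$ are then clear.

\textit{Step 1: the packet hardly changes the background.} Let $K$ be the supremum of all $\rho_j$ in the cell, so that $|Q_j|\leq CK\sum_ly_l$. Integration in $x$ gives $|\rho_1-\bar\rho_1|\leq CKm$.

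For $g\geq0$, the mass of $y$ to the right of the line $x=x_0+ga$ decreases at the rate $\sum_l(g+\sigma_l)y_l$. Hence
\begin{equation}
\label{eqn:flux}
\int_0^{a_1}\sum_l(g+\sigma_l)\,y_l(a,x_0+ga)\dd a\leq m .
\end{equation}
If $j\geq2$ and $s_j>0$, we take $g=\gamma_j$ and obtain $|\rho_j-\bar\rho_j|\leq CKm$. If $j\in Z$, then $\kappa_j(\rho_j-\bar\rho_j)=y_j$. Moreover $\pd_a\sum_{j\in Z}y_j\leq CK\sum_{l\notin Z}y_l$, because the exchanges within $Z$ cancel. So \eqref{eqn:flux} with $g=0$ gives the same estimate.

In particular $K\leq C_1\mu+CKm$. By \eqref{eqn:small} this implies $K\leq2C_1\mu$ for large $\omega$, and then
\begin{equation}
\label{eqn:close}
|\rho_j-\bar\rho_j|\leq C\mu m\leq\delta\qquad\text{for all } j.
\end{equation}
Thus $\rho_l\leq2$ for $l\geq2$, and part a follows from \eqref{eqn:exchange}.

\textit{Step 2: comparison with a Markov process.} Let $(S,X)$ be the process with rates given by $\bar\rho$, started like $(S^\circ,X^\circ)$, and let $\pi_j(a,x)$ be its density. The difference $y/m-\pi$ has zero initial value. It solves the forward equation of this process with a source whose $L^1$ norm is at most $C\max_j\sup|\rho_j-\bar\rho_j|$. The forward evolution is an $L^1$ contraction, so \eqref{eqn:close} and \eqref{eqn:small} give, for large $\omega$,
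\begin{equation}
\label{eqn:L1}
\sum_j\int\Big|\frac{y_j}m-\pi_j\Big|\dd x\leq C\mu m\,a_1\leq\delta\qquad\text{on } [0,a_1].
\end{equation}
On $\Sigma\cap\{a\leq a_*,\ x>X_*\}$ we have $\bar\rho_j=\delta$ for all $j\geq2$. Up to depth $a_*$ we can therefore couple $X$ and $X^\circ$ so that they agree until they reach $(-\infty,X_*]$. Neither can leave this half-line. By \eqref{eqn:timing},
\begin{equation}
\label{eqn:timing2}
\Pb(X(a)\leq X_*)\leq\delta\quad\text{for } a\leq a_0,\qquad \Pb(X(a_*)\leq X_*)\geq\frac12 .
\end{equation}

\textit{Step 3: part b.} Let $a\leq a_0$ and $l\geq2$. By \eqref{eqn:close}, \eqref{eqn:L1} and \eqref{eqn:timing2},
$$\int\rho_ly_l\dd x\leq2\delta m+\int_{x\leq X_*}y_l\dd x\leq4\delta m .$$
Further $\pd_x\rho_1\geq-b\rho_1y_1/2$, so $\rho_1\geq ue^{-bm/2}\geq u/2$. We insert both estimates into \eqref{eqn:exchange}.

\textit{Step 4: part c.} On $\Sigma\cap\{a\geq a_*,\ x\leq X_*\}$ we have $\bar\rho_j=1$ for all $j\geq2$. Given $X(a_*)\leq X_*$, the chain $S$ therefore has the rates \eqref{eqn:homog} with $r=1$ on $[a_*,a_1]$. By Lem.~\ref{lem:occ} and \eqref{eqn:timing2}, the mean of $\Pb(S(a)=1)$ over this interval is at least $\theta/(2A)$. By \eqref{eqn:L1}, the mean of $\varphi$ is at least $\theta/(2A)-\delta\geq\theta/(4A)$. \qed

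\section{Growth of the Beam}
\label{sec:growth}

\subsection{Erosion of the Head}

Each packet removes mass from the head of the beam. The next lemma shows that almost the entire loss is taken from the depths $[0,a_0]$. Its proof uses an exponential substitution of the kind introduced by Thomas \cite{Thomas} for ion exchange columns.

\begin{lemma}
\label{lem:head}
Let $u_0\equiv1$ and $u_{n+1}=u_n+m\varphi_n'$ for $0\leq n<N$. Assume that the $\varphi_n$ are Lipschitz and satisfy $0\leq\varphi_n\leq1$, $\varphi_n(0)=1$ and $\varphi_n'\leq\nu-\beta u_n\varphi_n$ on $[0,a_0]$, where $\nu=C_2\delta$. Then, for large $\omega$,
$$\int_0^{a_0}u_N\dd a\leq\mu+\frac{2\nu\mu+1}{\beta}.$$
\end{lemma}
\noindent\textbf{Proof.}
Let $U_n(a)=\int_0^au_n$, $E_n=e^{\beta U_n}$ and $h=1-e^{-\beta m}$. We have
\begin{equation}
\label{eqn:U}
U_{n+1}=U_n-m(1-\varphi_n),
\end{equation}
and $(\varphi_nE_n)'\leq\nu E_n$ on $[0,a_0]$. By convexity of the exponential function,
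$$
E_{n+1}=E_ne^{-\beta m(1-\varphi_n)}\leq(1-h)E_n+h\varphi_nE_n\leq(1-h)E_n+h\Big(1+\nu\int_0^aE_n\Big).
$$
Since $E_0=e^{\beta a}$, induction gives
$$E_n(a)\leq e^{\nu a}+\lambda^ne^{\beta a},\qquad\lambda=1-h\Big(1-\frac\nu\beta\Big).$$
Here $\nu\leq\beta$ by the choice of $\eta$, and $\beta^2m\leq2\nu$ for large $\omega$ by \eqref{eqn:small}. Using $h\geq\beta m(1-\beta m/2)$ and $Nm=\mu$, we find $\lambda^N\leq e^{-\beta\mu+2\nu\mu}$. As $a_0=2\mu$, it follows that $E_N(a_0)\leq2e^{\beta\mu+2\nu\mu}$. We take logarithms. \qed

\subsection{Unbounded Solutions}

\begin{proposition}
\label{prop:amplify}
Assume \eqref{eqn:fastest}. There is $C_3$ such that for every $A\geq1$ the following holds with $T=C_3A^{41}$. There exist piecewise constant data with values in $[0,1]$ and support in $[-T,T]$, and an interval $I\subset[-T,0]$ with $|I|\geq A^8$, such that
$$\frac1{|I|}\int_{t+I}f_1^+(t,x)\dd x>A\qquad\text{for all } t\geq T.$$
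\end{proposition}
\noindent\textbf{Proof.}
\textit{Step 1: a row of cells as a Cauchy problem.} Take at most $N$ cells, numbered $n=0,1,\dots$, and translate the $n$-th to $2nL\leq x\leq2(n+1)L$. Let $g_1^-(x)$ and $g_j^+(x)$, $j\geq2$, be the values that \eqref{eqn:cell} prescribes for $f_1^-$ and $f_j^+$ on the line $t=x$, extended by zero. We choose the data
\begin{align*}
&f_1^+(0,x)=\mathbf 1_{[-a_1,0]}(x),&&f_1^-(0,x)=g_1^-(x/2),\\
&f_j^+(0,x)=g_j^+\big(x/(1-s_j)\big),&&f_j^-(0,x)=0\qquad(j\geq2).
\end{align*}
They take values in $[0,1]$ and vanish outside $[-a_1,4NL]$. Lem.~\ref{lem:exist} provides a global solution. It is piecewise continuous, because each density jumps only across finitely many of its own characteristics.

In the region $x>t$ one member of each pair is absent. There are no collisions there, and the solution takes the prescribed values on $t=x$. In the strip $0<a<a_1$, equation \eqref{eqn:y} shows that $y$, and hence $Q$, vanishes outside the translates of $\Sigma$. By \eqref{eqn:rho} and the choice of $L$, the densities $\rho_j$ with $j\geq2$ vanish near the sides of all cells.

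Let $u_n(a)=\rho_1(a,2nL)$, so that $u_0\equiv1$. By uniqueness in each cell, $u_n$ depends only on the cells $0,\dots,n-1$. We may thus choose the cells one after another: as long as $u_n$ is admissible and $n<N$, let cell $n$ be the one belonging to $u_n$. Prop.~\ref{prop:cell} applies to it with $u^{\rm out}=u_{n+1}$ and a function $\varphi_n$. By part a,
\begin{equation}
\label{eqn:sup}
0\leq u_n\leq1+(C_1-1)nm\leq C_1\mu
\end{equation}
for every profile obtained in this way.

\textit{Step 2: one of the profiles is not admissible.} Suppose that $u_0,\dots,u_N$ are all admissible. By \eqref{eqn:U},
$$U_N(a)=a-\mu+m\sum_{n<N}\varphi_n(a).$$
The function $U_N$ is nondecreasing, so $U_N(a_1)$ is at least its mean over $[a_*,a_1]$. Part c of Prop.~\ref{prop:cell} gives $U_N(a_1)\geq\mu+\theta\mu/(4A)$. By part b we can apply Lem.~\ref{lem:head}. Using $2\nu/\beta\leq\theta/(8A)$ and $\mu/A=\omega AD$, we obtain
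$$
\int_{a_0}^{a_1}u_N\dd a\geq\frac{\theta\mu}{4A}-\frac{2\nu\mu+1}{\beta}\geq\frac{\theta\omega}8AD-\frac1\beta>AD
$$
for large $\omega$. This is a contradiction. All our conditions on $\omega$ are independent of $A$, and we now fix it.

\textit{Step 3: conclusion.} Let $n\leq N$ be the first index for which $u_n$ is not admissible, and use only the cells $0,\dots,n-1$. By \eqref{eqn:sup}, the mean of $u_n$ over $[a_0,a_1]$ exceeds $A$. To the right of the last cell the beam meets no particles, so $\rho_1(a,x)=u_n(a)$ for $x\geq2nL$. The claim follows with $I=[-a_1,-a_0]$, since $4NL+a_1\leq C_3A^{41}$ by \eqref{eqn:param}. \qed

\medskip
We can now prove the main result for pair systems.

\begin{proposition}
\label{prop:main}
Assume \eqref{eqn:fastest}. There are $\mathcal C^\infty$ data with $0<f_j^\pm(0,x)\leq1$ for which $f=f_1^+$ satisfies \eqref{eqn:growth} for all large $t$. In particular $\|f_1^+(t)\|_{L^\infty}\geq c\,t^{1/41}$.
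\end{proposition}
\noindent\textbf{Proof.}
Apply Prop.~\ref{prop:amplify} with $A_k=2^k$, $k\geq 0$, to obtain times $T_k=C_3A_k^{41}$ and intervals $I_k$. Choose points $x_k\to\infty$ such that the intervals $W_k=[x_k-3T_{k+1},x_k+3T_{k+1}]$ are disjoint. On $W_k$ place the $k$-th data, translated by $x_k$, and set the data to zero elsewhere.

For $T_k\leq t\leq T_{k+1}$, the solution on $x_k+t+I_k$ depends only on the data in $W_k$. So the mean of $f_1^+$ over this interval exceeds $A_k$. By Lem.~\ref{lem:exist}, it still exceeds $A_k/2$ for all data with values in $[0,1]$ that are close enough to the given ones in $L^1(W_k)$. We choose smooth positive data that meet these requirements for all $k$. Since $t\leq2^{41}C_3A_k^{41}$ on $[T_k,T_{k+1}]$, we obtain \eqref{eqn:growth}. \qed

\begin{remark}{\em Dependence on the mass.}
The data of Prop.~\ref{prop:amplify} have mass at most $CA^{41}$. Hence any time-independent bound for data of height one and mass at most $\mathcal M$, such as those of \cite{Beale86,Bony}, must be at least $c\,\mathcal M^{1/41}$ for large $\mathcal M$.
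\end{remark}

\begin{remark}{\em Small Knudsen number.}
For small $\e>0$ define $A$ by $C_3A^{41}=1/\e$, and take the solution of Prop.~\ref{prop:amplify}. Then $f^\e(t,x)=f(t/\e,x/\e)$ solves \eqref{eqn:main} with $Q/\e$ in place of $Q$. Its data have values in $[0,1]$ and support in $[-1,1]$. At time one, the mean of one density exceeds $A$ on an interval of length at least $cA^{-33}$. By H\"older's inequality,
$$\|f^\e(1)\|_{L^p}\geq c\,\e^{-(1-33/p)/41}.$$
So for $33<p\leq\infty$ there is no $L^p$ estimate that is uniform in the Knudsen number.
\end{remark}

\section{General Discrete Velocity Models}
\label{sec:general}

Let $V\subset\R^d$ be a finite set of velocities. For a two-element subset $\alpha=\{v,w\}$ of $V$ write $P_\alpha=f_vf_w$. The discrete Boltzmann equation \cite{Gatignol} is
\begin{equation}
\label{eqn:dvm}
\pd_tf_v+v\cdot\nabla f_v=\sum_{\alpha\ni v}\sum_{\alpha'}B(\alpha,\alpha')\,(P_{\alpha'}-P_\alpha),\qquad v\in V,
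\end{equation}
where $B(\alpha,\alpha')=B(\alpha',\alpha)\geq0$ and $B(\alpha,\alpha)=0$. Conservation of momentum and energy means that $B(\alpha,\alpha')>0$ only if $\alpha$ and $\alpha'$ are diameters of the same sphere. A \textit{plane solution} in the direction of a unit vector $e$ depends only on $t$ and on the coordinate $x$ along $e$.

\begin{proposition}
\label{prop:general}
Suppose $B\not\equiv0$. For every direction $e$ outside a finite union of hyperplanes, \eqref{eqn:dvm} has a global plane solution, with smooth data taking values in $[0,1]$, one component of which satisfies \eqref{eqn:growth} for all large $t$.
\end{proposition}
\noindent\textbf{Proof.}
Call $\alpha$ active if $B(\alpha,\alpha')>0$ for some $\alpha'$. Choose an active pair $\{v,w\}$ for which $|v-w|$ is least, and let $\alpha_1,\dots,\alpha_J$ be its connected component in the graph $\{B>0\}$. These are $J\geq2$ distinct diameters of one sphere, say $\alpha_j=\{v_0+e_j,v_0-e_j\}$ with $e_j\cdot e\geq0$.

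Any other pair formed from these $2J$ velocities is a shorter chord, and so it is not active. If all remaining densities are set to zero, their collision terms therefore vanish. For plane solutions, \eqref{eqn:dvm} then reduces to \eqref{eqn:main} in the variable $x-(v_0\cdot e)t$, with $\kappa_j=1$ and $s_j=e_j\cdot e$. The speeds $s_j$ are distinct unless $e$ is orthogonal to one of the nonzero vectors $e_j\pm e_l$, $j\neq l$. In all other directions Prop.~\ref{prop:main} applies after relabeling and scaling. \qed

\medskip
When all collision rates are equal, the exceptional directions can be decided as well.

\begin{proposition}
\label{prop:dichotomy}
Consider \eqref{eqn:main} with arbitrary speeds $s_j\geq 0$, with $\kappa_j=1$ and with $B_{jl}=B_0>0$ for all $j\neq l$.
\begin{enumerate}
\item[a.] If all $s_j$ are equal, then data with values in $[0,M]$ give solutions with values in $[0,JM]$.
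\item[b.] Otherwise there are smooth data with values in $(0,1]$ for which one density satisfies \eqref{eqn:growth} for all large $t$.
\end{enumerate}
\end{proposition}
\noindent\textbf{Proof.}
Part a: By \eqref{eqn:cons}, the sums $\sum_jf_j^+$ and $\sum_jf_j^-$ are traveling waves with speeds $s_1$ and $-s_1$. They bound the individual densities.

Part b: Divide the indices into classes of equal speed, of sizes $n_1,n_2,\dots$, and look for solutions in which $f_j^\pm$ depends only on the class of $j$. Summing the equations over each class gives a pair system with weights $n_i$, rates $B_0n_in_{i'}$ and distinct speeds. It has at least two pairs, so Prop.~\ref{prop:main} applies. \qed

\begin{example}{\em Broadwell's models.}
For the four-velocity model in the plane and the six-velocity model in space, the $s_j$ are the absolute values of the components of $e$. Plane solutions admit a time-independent bound $F(M)$ if and only if $e=(\pm1,\pm1)/\sqrt2$ or $e=(\pm1,\pm1,\pm1)/\sqrt3$ respectively. In all other directions there is power-law growth. This includes system \eqref{eqn:broadwell}.
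\end{example}

\begin{example}{\em The regular hexagon.}
For the six unit velocities at angles $j\pi/3$, with binary collisions, the three diameters can be oriented so that $e_1+e_2+e_3=0$. The numbers $|e_j\cdot e|$ could only be equal if they all vanished, which is impossible. This model has growing solutions in every direction.
\end{example}

\section{Conclusion}

We have shown that the conservation laws and the $H$-theorem do not keep a one-dimensional discrete gas bounded when its mass is infinite. The density can grow like a power of time, even after averaging over long intervals. This happens for every model with a collision in almost every direction, and for Broadwell's models in all directions but the diagonals.

Three questions remain. The first concerns \eqref{eqn:broadwell} with $p=q$. Our construction stores the timing of the release in the conserved difference $p-q$, and gives no information when that difference vanishes. The second is the true rate of growth: the exponent $1/41$ comes from crude error estimates, and we do not expect it to be sharp. The third is whether growth can occur for data that are bounded away from zero. Ours are positive, but come arbitrarily close to vacuum.

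\end{document}
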